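\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}

\title{Counting Strings with the Same Substring Compositions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $E_n$ be the largest number of $n$-bit strings that share one multiset of
substring compositions. Acharya, Das, Milenkovic, Orlitsky and Pan bounded
$E_n$, conjectured its value, and verified the conjecture when $n+1$ is a prime
power or twice a prime power. We show that two such strings always differ by a
reflection of some of the positions, and that whether position $i$ is reflected
depends only on $\gcd(i,n+1)$. From this we prove the conjecture for all odd
$n+1$ with at most three distinct prime factors. For every $n$, we lower the
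bound $(n+1)^{1.23}$ to $(n+4)/3$, and we bound $\log E_n$ by a polynomial in
the number of prime factors of $n+1$, where the earlier bound was exponential.
We also show that all but an exponentially small fraction of strings are
determined up to reversal by their substring compositions. The conjecture for
general $n$ remains open.
\end{abstract}

\section{Motivation}
A mass spectrometer breaks copies of a polymer into fragments and weighs them.
In the idealized model of~\cite{ADMOP}, the measurement reveals how often each
symbol occurs in each substring, but neither the order of these symbols nor the
location of the substring.

Such data cannot tell a string from its reversal, and sometimes it leaves more
possibilities. For example, $01001101$ and $01101001$ give the same data. Two
questions follow: how many strings can fit one measurement, and how often does
any ambiguity beyond reversal occur?

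The example suggests where to look. Its two strings differ by an exchange of
positions $3$ and $6$, which are exactly the positions $i$ with $\gcd(i,9)=3$.
We show that every ambiguity is of this kind, and apply that fact to both
questions.

\section{Definitions and results}
All strings are binary. The \emph{composition} of a string is the multiset of
its bits. Two strings are \emph{equicomposable} if the compositions of their
contiguous substrings form the same multiset. Let $E_s$ be the set of strings
equicomposable with $s$, and let $E_n$ be the maximum of $|E_s|$ over $n$-bit
strings. Write $s^*$ for the reversal of $s$. We call $s$
\emph{reconstructable} if $E_s=\{s,s^*\}$ and \emph{confusable} otherwise.

Throughout, $N=n+1\ge2$. It has $d(N)$ divisors, $\omega$ distinct prime
factors, and $\Omega$ prime factors counted with multiplicity. The exponent of
$2$ in $N$ is $e_0$. By~\cite[Theorems 22 and 27]{ADMOP},
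\begin{equation}\label{eq:old}
2^{\Omega-\lceil e_0/2\rceil}\le E_n\le\min\{2^{d(N)-1},\,N^{1.23}\}.
\end{equation}
The authors conjectured that the lower bound is always the true value.

A \emph{class} is a set of all positions $i\in\{1,\dots,n\}$ with a given value
of $\gcd(i,N)$. Positions $i$ and $N-i$ lie in the same class. To
\emph{reflect} $s$ on a union $U$ of classes is to replace $s_i$ by $s_{N-i}$
for all $i\in U$. Section~\ref{S:refl} proves the following structure theorem.

\begin{thm}\label{T:struct}
For every string $s$ there are disjoint unions of classes $U_1,\dots,U_r$ such
that $|E_s|=2^r$ and $E_s$ consists of the reflections of $s$ on the sets
$\bigcup_{j\in J}U_j$, for $J\subseteq\{1,\dots,r\}$.
\end{thm}

In Sections~\ref{S:sums} and~\ref{S:upper} we improve both upper bounds
in~\eqref{eq:old}.

\begin{thm}\label{T:linear}
For all $n$, $E_n\le (n+4)/3$.
\end{thm}

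\begin{thm}\label{T:poly}
There is an absolute constant $A$ such that for all $n$,
$\log_2E_n\le\omega^A\,\Omega$.
\end{thm}

Theorem~\ref{T:linear} is tight for $n=2$ and $n=8$, and it implies at once
that strings of length at most $7$ are reconstructable. For squarefree $N$,
Theorem~\ref{T:poly} replaces the exponent $2^\omega-1$ in~\eqref{eq:old} by
$\omega^{A+1}$. Since $\Omega\sim\log\log n$ for almost all $n$, it also gives
$E_n\le\exp\bigl((\log\log n)^{O(1)}\bigr)$ for almost all $n$.

Section~\ref{S:three} extends the range in which $E_n$ is known exactly.

\begin{thm}\label{T:three}
If $N$ has at most three distinct prime factors, then $E_n\le2^\Omega$. If
moreover $N$ is odd, then $E_n=2^\Omega$, as conjectured.
\end{thm}

For example, $E_{104}=8$, where~\eqref{eq:old} gives $8\le E_{104}\le128$.

Finally, \cite{ADMOP} asks whether most strings of a given length are
reconstructable. Section~\ref{S:most} shows that they are.

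\begin{thm}\label{T:most}
For all sufficiently large $n$, at most $2^{0.94n}$ strings of length $n$ are
confusable.
\end{thm}

In particular, the number of distinct composition multisets is
$2^{n-1}+O(2^{0.94n})$.

\section{Relation to other work}
The problem and its formulation through bivariate polynomials are due to
Acharya et al.~\cite{ADMOP}. They build on the algebraic treatment of the
turnpike problem in~\cite{RS,SSL}, and their exponent $1.23$ comes from Lemke
and Werman~\cite{LW}.

Later work was mostly driven by polymer-based data storage. Pattabiraman,
Gabrys and Milenkovic~\cite{PGM} constructed codes with logarithmic redundancy
whose words can be reconstructed. Gupta and Mahdavifar~\cite{GM} gave a faster
algorithm and larger codes. Ye and Elishco~\cite{YE} described the ambiguities
that arise when only prefixes and suffixes are observed. We know of no earlier
improvement of~\eqref{eq:old}.

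Two ingredients of our proof appear in~\cite{ADMOP}. One is to differentiate a
factorization along the line $y=x$, which is done there for $N$ twice a prime
or a power of two. The other is to compare a sum of integers with the sum of
their squares, which is used there to show that a polynomial is 0-1. We combine
these with dilation by units modulo $N$. That step is modeled on the theory of
tilings of $\ZZ_N$, where Sands~\cite{S} showed that nonzero differences in the
two factors never have the same gcd with $N$, and Tijdeman~\cite{T} proved
invariance under dilations. We do not use the tiling theorems themselves.

\section{Polynomial representation}
For $s=s_1\cdots s_n$, let $h_i=s_1+\dots+s_i$. The \emph{generating
polynomial} of $s$ is
\[
P_s=\sum_{i=0}^n x^{i-h_i}y^{h_i}.
\]
The \emph{reciprocal} of a polynomial $F$ is
$F^*=x^{\deg_xF}y^{\deg_yF}F(1/x,1/y)$, and $F$ is \emph{palindromic} if
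$F=F^*$. Reciprocation respects products, and $P_s^*=P_{s^*}$.

Factor $P_s$ into irreducibles over $\ZZ$, each with constant term $1$. Let
$F_1,\dots,F_r$ be the non-palindromic factors and $F_0$ the product of the
others. Write $[r]=\{1,\dots,r\}$. We rely on the following result.

\begin{thm}[{\cite[Theorem 8 and Corollary 14]{ADMOP}}]\label{T:cited}
For every $J\subseteq[r]$, the product
\[
F_0\prod_{j\in J}F_j^*\prod_{j\in[r]\setminus J}F_j
\]
is the generating polynomial of a string $s^J$. These $2^r$ strings are
distinct and make up $E_s$.
\end{thm}

From now on we substitute $x=q$ and $y=qt$ and keep the same names for the
polynomials, so that $P_s=\sum_i q^it^{h_i}$ and $F_j(0,t)=1$. Let
$f_j(q)=F_j(q,1)$. Then $f_0f_1\cdots f_r=1+q+\dots+q^n$, and two properties
follow.
\begin{description}
\item[P1] Each $f_j$ is a product of cyclotomic polynomials $\Phi_d$ with
$1<d\mid N$. The sets $D_j$ of roots of $f_j$ are disjoint, and each is
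preserved by $\zeta\mapsto\zeta^u$ when $\gcd(u,N)=1$. Also
$f_j(q)=q^{\deg f_j}f_j(1/q)$.
\item[P2] For some integer $e$ depending on $j$,
$F_j^*(q,t)=q^{\deg f_j}t^eF_j(1/q,1/t)$. Hence $F_j^*(q,1)=f_j(q)$.
\end{description}
For P2, note that $\deg_xF_j+\deg_yF_j\ge\deg f_j$. Both sides sum to $n$ over
$j$, so they are equal.

For example, $s=01001101$ has $F_0=1$, $F_1=1+x+xy$ and $F_2=1+x^2y+x^3y^3$.
Here $f_1=\Phi_3$ and $f_2=\Phi_9$.

\section{Reflections}\label{S:refl}
We identify a function $v$ on $\ZZ_N$ with the polynomial $\sum_iv(i)q^i$
modulo $q^N-1$. Its \emph{spectrum} is the set of $N$th roots of unity at which
this polynomial is nonzero. By Parseval's identity, functions with disjoint
spectra are orthogonal.

Let a dot denote the derivative in $t$ at $t=1$. Then
\[
(1-q)\dot P_s=\sum_{i=1}^ns_iq^i-h_nq^N.
\]
This represents the function $\sigma$ with $\sigma(i)=s_i$ for $1\le i\le n$
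and $\sigma(0)=-h_n$. By the product rule,
\begin{equation}\label{eq:sigma}
\sigma=\sigma_0+\sigma_1+\dots+\sigma_r,
\qquad\text{where}\qquad
\sigma_j=(1-q)\dot F_j\prod_{l\ne j}f_l .
\end{equation}
Each $\sigma_j$ is integer-valued, and its spectrum lies in $D_j$.

The next lemma shows that the factors cannot share a class.

\begin{lem}\label{L:own}
On each class, at most one of $\sigma_0,\dots,\sigma_r$ is non-constant.
\end{lem}
\begin{proof}
Fix a unit $u$ modulo $N$, and put $\delta_j(i)=\sigma_j(ui)-\sigma_j(i)$ and
$\delta=\sum_j\delta_j$. By P1 the spectrum of $\delta_j$ lies in $D_j$, so the
$\delta_j$ are orthogonal. Now $\delta(0)=0$, and every other value of $\delta$
is a difference of two bits. As the $\delta_j$ are integer-valued,
\[
\sum_{i,j}\delta_j(i)^2=\sum_i\delta(i)^2=\sum_i|\delta(i)|
\le\sum_{i,j}|\delta_j(i)|\le\sum_{i,j}\delta_j(i)^2 .
\]
Equality holds throughout, so $\sum_j|\delta_j(i)|=|\delta(i)|\le1$ for every
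$i$. The units act transitively on each class. Therefore any two positions in
a class are distinguished by at most one $\sigma_j$.

Suppose that $\sigma_j(i)\ne\sigma_j(i')$ for $i,i'$ in one class, and let
$l\ne j$. Then $\sigma_l(i)=\sigma_l(i')$. Every other position of the class is
distinguished by $\sigma_j$ from $i$ or from $i'$, so $\sigma_l$ takes the same
value there too.
\end{proof}

\begin{lem}\label{L:recip}
Replacing $F_j$ by $F_j^*$ in~\eqref{eq:sigma} changes $\sigma_j(i)$ into
$\sigma_j(-i)$ and leaves the other $\sigma_l$ unchanged.
\end{lem}
\begin{proof}
The second statement holds because $F_j^*(q,1)=f_j$. For the first, let
$g=\prod_{l\ne j}f_l$. By P2, the derivative of $F_j^*$ is
$ef_j(q)-q^{\deg f_j}\dot F_j(1/q)$. Multiplying by $(1-q)g(q)$ and using
$g(q)=q^{n-\deg f_j}g(1/q)$ gives
\[
e(1-q^N)+q^N(1-1/q)\,g(1/q)\,\dot F_j(1/q).
\]
Modulo $q^N-1$, this is $\sigma_j$ with $q$ replaced by $1/q$.
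\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:struct}]
For $j\in[r]$, let $U_j$ be the union of the classes on which $\sigma_j$ is
non-constant. These sets are disjoint by Lemma~\ref{L:own}. Put
$w_j(i)=\sigma_j(-i)-\sigma_j(i)$. By Lemma~\ref{L:recip},
\begin{equation}\label{eq:flip}
s^J_i=s_i+\sum_{j\in J}w_j(i)\qquad(1\le i\le n).
\end{equation}
Outside $U_j$ we have $w_j=0$. On a class in $U_j$, all the other $\sigma_l$
are constant, so $w_j(i)=\sigma(-i)-\sigma(i)=s_{N-i}-s_i$. Thus $s^J$ is the
reflection of $s$ on $\bigcup_{j\in J}U_j$, and Theorem~\ref{T:cited} completes
the proof.
\end{proof}

In our running example, $U_1=\{1,2,4,5,7,8\}$ and $U_2=\{3,6\}$.

\section{Subset sums}\label{S:sums}
Theorem~\ref{T:struct} alone only gives $r\le d(N)-1$ again. To do better, we
look at where the reflections first take effect.

For $j\in[r]$ and $0\le i\le n$, let $B_j(i)=w_j(1)+\dots+w_j(i)$. Since
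$w_j(N-i)=-w_j(i)$, we have $B_j(n-i)=B_j(i)$. Since $s^{\{j\}}\ne s$, there is
a least $k_j\ge1$ with $B_j(k_j)\ne0$. Define
\[
k_J=\sum_{j\in J}k_j,\qquad S(i)=\{j\in[r]:B_j(i)\ne0\}.
\]

\begin{lem}\label{L:sums}
For every $J\subseteq[r]$, we have $k_J\le n/2$ and $S(k_J)=J$. If
$J\ne\emptyset$, then there is a $j\in J$ with $k_J\in U_j$ and
$S(k_J-1)=J\setminus\{j\}$.
\end{lem}
\begin{proof}
Take the alternating sum of the generating polynomials of $s^I$ over
$I\subseteq J$. By Theorem~\ref{T:cited} and~\eqref{eq:flip},
\[
F_0\prod_{j\in[r]\setminus J}F_j\prod_{j\in J}(F_j-F_j^*)
=\sum_{i=0}^nq^it^{h_i}\prod_{j\in J}\bigl(1-t^{B_j(i)}\bigr).
\]
Compare the lowest powers of $q$, recalling that $F_j(0,t)=1$. The case
$J=\{j\}$ shows that the lowest power in $F_j-F_j^*$ is $q^{k_j}$. The general
case then shows that
\[
k_J=\min\{i:J\subseteq S(i)\}.
\]
As $S(n-i)=S(i)$, this minimum is at most $n/2$. If $S(k_J)$ contained some
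$j\notin J$, we would get $k_{J\cup\{j\}}\le k_J$, which is false.

Now let $J\neq\emptyset$. By minimality, some $j\in J$ is missing from
$S(k_J-1)$. Then $w_j(k_J)\ne0$, so $k_J\in U_j$. The sets $U_l$ are disjoint,
so no other $B_l$ changes at position $k_J$.
\end{proof}

In the example, $B_1=(0,1,0,0,1,0,0,1,0)$ and $B_2=(0,0,0,1,1,1,0,0,0)$. They
first become nonzero at positions $1$ and $3$, and are first nonzero together
at position $4$.

Call a list of integers $k_1,\dots,k_r$ \emph{admissible} modulo $N$ if
\begin{description}
\item[A1] no sum $k_J$ with $J\ne\emptyset$ is divisible by $N$, and
\item[A2] for each value taken by $\gcd(k_J,N)$ on nonempty sets $J$, the sets
giving that value have a common element.
\end{description}

\begin{cor}\label{C:adm}
If $|E_s|=2^r$, then there is an admissible list of length $r$ modulo $N$.
\end{cor}
\begin{proof}
Take the $k_j$ above. A1 holds because $0<k_J\le n/2$. By Lemma~\ref{L:sums},
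the class of $k_J$ lies in $U_j$ for some $j\in J$. The class determines $j$,
which gives A2.
\end{proof}

\section{Upper bounds on $E_n$}\label{S:upper}
The linear bound follows by counting positions.

\begin{proof}[Proof of Theorem~\ref{T:linear}]
We may assume $r\ge1$. By Lemma~\ref{L:sums}, the $k_J$ are $2^r$ distinct
integers in $[0,n/2]$. Consider the $2^r-1$ integers $k_J-1$ with
$J\ne\emptyset$. If $k_J-1=k_I$, then $I=S(k_J-1)=J\setminus\{j\}$ for some
$j\in J$, and so $k_j=1$. At most one index has $k_j=1$, hence this happens for
at most $2^{r-1}$ sets $J$. Therefore
\[
2^r+(2^r-1-2^{r-1})\le n/2+1,
\]
which says that $2^r\le(n+4)/3$.
\end{proof}

For the other bounds we shorten an admissible list step by step. A list stays
admissible if we delete entries, and also if we \emph{merge} several entries,
namely replace them by their sum.

Let $v_p(m)$ be the exponent of the prime $p$ in $\gcd(m,N)$. A \emph{level} of
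a list is a pair $(p,\alpha)$ with $\alpha<v_p(N)$ such that $v_p(k_J)=\alpha$
for some $J$. There are at most $\Omega$ levels, and deleting or merging
creates no new ones. By A1, a nonempty admissible list has at least one level.

Call $p$ \emph{active} if it occurs in a level. Its lowest level is then
$(p,\alpha_p)$, where $\alpha_p=\min_jv_p(k_j)$. For a subset sum $m$, put
\[
\ell_p(m)=m/p^{\alpha_p}\bmod p.
\]
This is additive in $m$, and it is nonzero exactly when $v_p(m)=\alpha_p$. The
\emph{pattern} of $m$ is the set of active primes with $\ell_p(m)\ne0$. We call
$m$ \emph{full} if its pattern contains every active prime. Within one
shortening step, all these notions refer to the list at the start of the step.

All full sums have the same gcd with $N$. Hence by A2,
\begin{equation}\label{eq:nofull}
\text{one entry can be deleted so that no full sum remains.}
\end{equation}
Also, once $p$ is in the pattern of no remaining entry, the level
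$(p,\alpha_p)$ is lost.

We next show that full sums exist when each active prime is in many patterns.
We use the fundamental lemma of the sieve~\cite[Lemma 6.3]{IK} in the following
form. There is an absolute constant $u\ge1$ such that for every $z\ge2$, every
product $Q$ of distinct primes less than $z$, and every integer-valued random
variable $X$,
\begin{equation}\label{eq:sieve}
\Pr[\gcd(X,Q)=1]\ge\frac12\prod_{p\mid Q}\Bigl(1-\frac1p\Bigr)
-\sum_{d\mid Q,\ d\le z^u}\Bigl|\Pr[d\mid X]-\frac1d\Bigr| .
\end{equation}

\begin{lem}\label{L:coprime}
There is an absolute constant $A$ with the following property. Let $\omega\ge2$
and let $\mathcal P$ be a set of at most $\omega$ primes. If for each
$p\in\mathcal P$ at least $\lfloor\omega^A\rfloor$ of the integers
$m_1,m_2,\dots$ in a finite list are not divisible by $p$, then some subset sum
is divisible by no prime of $\mathcal P$.
\end{lem}
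\begin{proof}
Let $z=\omega^K$ for a large absolute constant $K\ge2$, and let
$L=\lceil z^{2u+1}\rceil$. Choose $A$ so that $\lfloor\omega^A\rfloor\ge L$ for
all $\omega\ge2$. Let $X$ be a uniformly random subset sum. Then
\[
\bigl|\EE\,e^{2\pi i aX/d}\bigr|=\prod_j|\cos(\pi am_j/d)|,
\]
and $|\cos\pi\theta|\le e^{-\theta^2}$ for $|\theta|\le1/2$.

Let $Q$ be the product of the primes of $\mathcal P$ less than $z$, and let
$d\mid Q$ with $d\le z^u$. If $0<a<d$, some prime factor of $d$ does not divide
$a$. So at least $L$ of the numbers $am_j/d$ are not integers, and the product
is at most $e^{-L/d^2}\le e^{-z}$. By Fourier inversion,
$|\Pr[d\mid X]-1/d|\le e^{-z}$.

For $p\in\mathcal P$ with $p\ge z$, keep in the product just $L$ factors with
$p\nmid m_j$. The inequality of arithmetic and geometric means gives
\[
\Pr[p\mid X]\le\frac1p\sum_{a=0}^{p-1}|\cos(\pi a/p)|^L
\le\frac1p+\frac2p\sum_{a\ge1}e^{-La^2/p^2}
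\le\frac1p+\sqrt{\frac\pi L}\le\frac3z .
\]
By~\eqref{eq:sieve} and Mertens' theorem, the probability that no prime of
$\mathcal P$ divides $X$ is at least
\[
\frac c{\log z}-z^ue^{-z}-\frac{3\omega}z
\]
for an absolute constant $c>0$. Since $\omega\le\sqrt z$ and $z\ge2^K$, this is
positive when $K$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:poly}]
For $\omega=1$ the claim is in~\eqref{eq:old}, so let $\omega\ge2$. Take a
nonempty admissible list and delete an entry as in~\eqref{eq:nofull}. For each
remaining entry $k_j$, choose an integer $m_j$ with
$m_j\equiv\ell_p(k_j)\pmod p$ for all active $p$. No sum is full, so by
Lemma~\ref{L:coprime} some active prime is in the patterns of fewer than
$\lfloor\omega^A\rfloor$ remaining entries. Delete these as well.

We have removed at most $\omega^A$ entries and lost a level. After at most
$\Omega$ such steps the list is empty. Corollary~\ref{C:adm} now gives
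$r\le\omega^A\Omega$.
\end{proof}

\section{Exact values for three primes}\label{S:three}
With at most three primes, each removed entry can be paid for by a lost level.

\begin{lem}\label{L:three}
If $\omega\le3$, the length of an admissible list is at most its number of
levels.
\end{lem}
\begin{proof}
By induction, it suffices to shorten any nonempty admissible list by some
positive number of entries while losing at least that many levels.

Delete one entry as in~\eqref{eq:nofull}. If some active prime is now in no
pattern, a level is lost and we are done. So assume that every active prime is
in the pattern of a remaining entry, while no sum of remaining entries is full.

Entries with disjoint patterns add up to a number whose pattern is their union.
Hence no collection of disjoint patterns of entries covers the active primes.
This forces three active primes $a,b,c$, and at least two different two-element
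patterns among the entries. Name the primes so that $ab$ and $ac$ occur. We
make three observations.

\smallskip
(i) \emph{If entries $k,k'$ have different two-element patterns with common
prime $p$, then $\ell_p(k)=-\ell_p(k')$.} Otherwise $k+k'$ is full.

\smallskip
(ii) \emph{No entry has a one-element pattern.} Let $k,k'$ have patterns
$ab,ac$. By (i), $k+k'$ has pattern $bc$. An entry with pattern $a$, $b$ or $c$
would give a full sum with $k+k'$, $k'$ or $k$, respectively.

\smallskip
(iii) \emph{No two-element pattern occurs three times, and if one occurs twice,
then only two such patterns occur.} By symmetry, let $k_1,k_2$ have pattern
$ab$ and let $k'$ have pattern $ac$. By (i),
$\ell_a(k_1)=\ell_a(k_2)=-\ell_a(k')$. So the pattern of $k_1+k_2+k'$ contains
$a$ and $c$. This sum is not full, hence
\[
\ell_b(k_1)=-\ell_b(k_2).
\]
If a third entry $k_3$ has pattern $ab$, this relation holds for all three
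pairs, which forces $b=2$. Then $a$ is odd and $k_1+k_2+k_3+k'$ is full, a
contradiction. If instead the pattern $bc$ occurs, (i) gives
$\ell_b(k_1)=\ell_b(k_2)$, so $b=2$. Exchanging the roles of $a$ and $b$ gives
$a=2$ as well, again a contradiction.

\smallskip
Two cases remain for the entries with nonempty patterns.

\smallskip
\noindent\textit{Case 1:} There are three of them, with patterns $ab$, $ac$ and
$bc$. Merge them. By (i) their sum has empty pattern. Counting the first
deletion, the list is shorter by three, and the lowest levels of $a$, $b$ and
$c$ are lost.

\smallskip
\noindent\textit{Case 2:} Their patterns are $ab$ and $ac$, each occurring once
or twice. Let $m\le2$ be the number of patterns occurring twice, and delete all
$2+m$ entries. The list is shorter by $3+m$ in total, and the three lowest
levels are lost. We show that each repeated pattern costs one more level.

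Suppose that $k_1,k_2$ have pattern $ab$. They agree in $v_a$ and $v_b$, so by
A2 they differ in $v_c$, say $v_c(k_1)<v_c(k_2)$. Then $(c,v_c(k_1))$ is a
level, and it is not the lowest level of $c$. If a sum $k$ of surviving entries
had $v_c(k)=v_c(k_1)$, then, as $k$ has empty pattern,
\[
\gcd(k_2+k,N)=\gcd(k_1,N).
\]
These two sums use disjoint sets of entries, contradicting A2. So this level is
lost. In the same way, a repeated pattern $ac$ costs a second level of $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:three}]
Corollary~\ref{C:adm} and Lemma~\ref{L:three} give $r\le\Omega$. For odd $N$
this matches the lower bound in~\eqref{eq:old}.
\end{proof}

\section{The number of confusable strings}\label{S:most}
Let $s$ be confusable, so that $r\ge2$. Put $U=U_1$, and let $U'$ be its
complement in $\{1,\dots,n\}$. Put $\tau=\sigma_1$ and $\tau'=\sigma-\sigma_1$.
Let $s'$ and $s''$ be the reflections of $s$ on $U$ and $U'$. Then
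$s'=s^{\{1\}}$, and $s''$ is its reversal $s^{[r]\setminus\{1\}}$. The preceding
sections give three properties.
\begin{description}
\item[C1] $\tau$ is constant on each class in $U'$, and $\tau'$ on each class
in $U$.
\item[C2] The spectrum of $\tau$ lies in a set $D$ and that of $\tau'$ in its
complement, where $D$ is a set of $N$th roots of unity whose membership depends
only on the order.
\item[C3] $s'\ne s$, $s''\ne s$, and $P_sP_{s^*}=P_{s'}P_{s''}$.
\end{description}
These properties are symmetric in $U$ and $U'$, so we may assume that
$\rho=|U'|/N\le1/2$. There are at most $4^{d(N)}$ choices of $(U,D)$. Fix one,
and let $M$ be the number of strings satisfying C1--C3 for it. We bound $M$ in
two ways, the second being useful for small $\rho$.

\begin{lem}\label{L:bal}
$\log_2M\le(1-\rho+\rho^2)N+d(N)$.
\end{lem}
\begin{proof}
Let $V$ be the space of real functions supported on $U$ with spectrum in $D$.
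Define $V'$ likewise from $U'$ and the complement of $D$. Averaging a function
over dilations by units replaces it by its class averages and preserves C2. So
by C1, $\tau$ minus its average lies in $V$, and $\tau'$ minus its average lies
in $V'$. The functions invariant under units form a space of dimension $d(N)$.
Hence $\sigma$ lies in a fixed space of dimension at most
$\dim V+\dim V'+d(N)$.

By averaging, some $m\in\ZZ_N$ has $|U\cap(U'+m)|\ge|U||U'|/N$. Translation
preserves spectra, so $V$ is orthogonal to the translate of $V'$ by $m$. Both
spaces are supported on $U\cup(U'+m)$. Therefore
\[
\dim V+\dim V'\le|U|+|U'|-|U||U'|/N\le(1-\rho+\rho^2)N.
\]
Now project to the coordinates $1,\dots,n$, and use the fact that a space of
dimension $k$ contains at most $2^k$ binary vectors.
\end{proof}

\begin{lem}\label{L:unbal}
$\log_2M\le(0.9+\rho/2)N$.
\end{lem}
\begin{proof}
Let $w=s'-s$ and $w'=s''-s$, with partial sums $B$ and $B'$. As before,
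$B(n-i)=B(i)$ and $B'(n-i)=B'(i)$. The identity in C3 can be written as
\[
P_s\,(P_s-P_{s'}-P_{s''}+P_{s^*})=(P_s-P_{s'})(P_s-P_{s''}).
\]
Divide by $(1-t)^2$, set $t=1$, and multiply by $1-q$. The coefficients of
$q^i$ give
\begin{equation}\label{eq:conv}
B(i)B'(i)=\sum_{l=1}^iw'(l)B(i-l)\qquad(0\le i\le n).
\end{equation}

Fix the bits of $s$ on $U'$, in one of $2^{\rho N}$ ways. This fixes $w'\ne0$,
whose first nonzero position we call $k$. Note that $k\le n/2$.
Equation~\eqref{eq:conv} is now linear in $B$.

Suppose that two of our strings give different functions $B$. Their difference
$\Delta$ also satisfies~\eqref{eq:conv}, and its first nonzero position $m$
satisfies $1\le m\le n/2$. Taking $i=m$ gives $\Delta(m)B'(m)=0$. Taking
$i=m+k$ gives $\Delta(m+k)B'(m+k)=w'(k)\Delta(m)\ne0$. Hence $m$ belongs to
\[
Z=\{m:1\le m\le n/2,\ B'(m)=0,\ B'(m+k)\ne0\}.
\]
So for $i\notin Z$, the value $w(i)$ is determined by the earlier values of
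$w$.

The sets $Z$ and $Z+k$ are disjoint, so $2|Z|\le n/2+k$. Also $B'$ vanishes
beyond $n-k$, so $|Z|\le n-2k$. Twice the first inequality plus the second
gives $|Z|\le2n/5$.

Finally, choose the pairs $(s_i,s_{N-i})$ for $i\in U$ with $i\le N/2$, in
increasing order of $i$. There are at most $(1-\rho)N/2$ such pairs. Each has
at most four possible values. For $i\notin Z$ it has at most two, because
$s_{N-i}-s_i=w(i)$ is already determined. Thus
\[
\log_2M\le\rho N+(1-\rho)N/2+2N/5. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:most}]
Use Lemma~\ref{L:unbal} if $\rho\le0.07$, and Lemma~\ref{L:bal} if
$0.07<\rho\le1/2$. In both cases $\log_2M\le0.935N+d(N)$. Summing over $(U,D)$
bounds the number of confusable strings by $2^{0.935N+3d(N)}$, and
$d(N)=o(N)$.
\end{proof}

\section{Conclusions and extensions}
We showed that equicomposable strings differ by reflections on gcd classes, and
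that the first positions affected by these reflections form an admissible list.
This gave a linear bound on $E_n$, a bound on $\log E_n$ polynomial in the
number of prime factors of $n+1$, and the exact value of $E_n$ for odd $n+1$
with at most three distinct prime factors. It also led to a proof that
confusable strings are exponentially rare.

We have not proved the conjecture of~\cite{ADMOP} in full, nor its consequence
$E_n\le(n+1)^{\log_32}$. For odd $N$, it would suffice to show that every
admissible list has length at most $\Omega$. We do not know whether this holds
with four or more primes. For even $N$, admissibility alone is not enough: the
list $1,2,\dots,2^{e-1}$ is admissible modulo $2^e$, while
$\log_2E_{2^e-1}=\lfloor e/2\rfloor$. Identity~\eqref{eq:conv} holds more
information than the lowest terms used in Lemma~\ref{L:sums}, and may help in
both cases.

The best exponent in Theorem~\ref{T:most} is also open. The interleaved strings
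of~\cite{ADMOP} show that it is at least $1/3$ when $3$ divides $N$.

\end{document}
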